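# A sharp quartic inequality and a short derivation of multi-component Ginzburg–Landau theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Lemm derived multi-component Ginzburg–Landau theory from translation-invariant BCS theory when the linear gap operator has a degenerate ground state. We give a short proof of their theorem, with the same hypotheses and error bounds. The main point is that the BCS free energy is bounded below, for every state and at every temperature, by a quartic polynomial in the pair wave function whose leading coefficient is exactly the Ginzburg–Landau coefficient. This follows from the Cauchy–Schwarz inequality in $\mathbb R^2$. Nearly saturating that inequality gives the trial state.

## 1. The theorem

### Setting

Let $D\in\{1,2,3\}$ and $\mu\in\mathbb R$, and write $e=p^2-\mu$. The Fourier transform is unitary, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^D)$. As in [FL], the potential $V$ is real and even, and is of one of two types:

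* $V\in L^q(\mathbb R^D)$, where $q=1$ if $D=1$, $1<q<\infty$ if $D=2$, and $q=3/2$ if $D=3$;
* $V=-\lambda\,\delta(|x|-R)$ with $\lambda,R>0$.

A *state* is a matrix-valued function
$$
\Gamma(p)=\begin{pmatrix}\gamma(p)&\hat\alpha(p)\\ \overline{\hat\alpha(p)}&1-\gamma(p)\end{pmatrix},
\qquad |\hat\alpha|^2\le\gamma(1-\gamma),
$$
where $\gamma\in L^1((1+p^2)\,dp)$ is real and even, and $\alpha\in H^1(\mathbb R^D)$ is even. Its BCS free energy at temperature $T>0$ is
$$
\mathcal F_T(\Gamma)=\int\big(e\gamma+T\operatorname{Tr}_{\mathbb C^2}\Gamma\log\Gamma\big)\,dp+\int V|\alpha|^2\,dx .
$$
The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma=\gamma_0=(1+\exp(e/T))^{-1}$. We write
$$
\Phi_T(\Gamma)=\mathcal F_T(\Gamma)-\mathcal F_T(\Gamma_0).
$$

With $g_1(z)=-\frac{d}{dz}\frac{\tanh(z/2)}{z}$, define
$$
K_T=\frac{e}{\tanh(e/2T)},\qquad
b_T=\frac{g_1(e/T)}{T^2e}\,K_T^4=\frac{K_T^2\,\partial_eK_T}{e},\qquad
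d_T=\frac{K_T^2}{2T\cosh^2(e/2T)}=T\,\partial_TK_T. \tag{1}
$$
The two identities in (1) follow by differentiating $1/K_T$ in $e$ and in $T$. All three functions extend smoothly to $e=0$. The function $K_T$ is comparable to $1+p^2$, and $K_T\ge2T$.

Regard $K_T$ as a Fourier multiplier, and $K_T+V$ as a form sum on the even functions in $L^2$. The critical temperature is
$$
T_c=\inf\{T>0:K_T+V\ge0\},
$$
and we assume $T_c>0$.

We use the following standard spectral fact. The form of $V$ is compact on $H^1$, by the Sobolev and Rellich theorems in the first case and by compactness of the trace in the second. By Weyl's theorem, the nonnegative operator $K_{T_c}+V$ has no essential spectrum below $2T_c$. Hence $\mathcal N=\ker(K_{T_c}+V)$ is finite-dimensional. If $P$ is the orthogonal projection onto $\mathcal N$, there is $\nu>0$ such that
$$
\langle\alpha,(K_{T_c}+V)\alpha\rangle\ge\nu\|\alpha-P\alpha\|^2\qquad\text{for all even }\alpha\in H^1. \tag{2}
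$$

The Ginzburg–Landau (GL) functional and its minimum are
$$
\mathcal E(a)=\int\big(b_{T_c}|\hat a|^4-d_{T_c}|\hat a|^2\big)\,dp\quad(a\in\mathcal N),\qquad E=\min_{\mathcal N}\mathcal E .
$$
We check in Section 4 that the minimum exists.

**Theorem** (Frank–Lemm [FL, Theorem 2.10]). *Let $t=(T_c-T)/T_c$. There is $t_0>0$ such that the following hold for $0<t\le t_0$.*

*(i) $\displaystyle\Big|\inf_\Gamma\Phi_T(\Gamma)-t^2E\Big|\le Ct^3$.*

*(ii) If $\Phi_T(\Gamma)\le t^2(E+\varepsilon)$ with $0\le\varepsilon\le M$, then $\alpha=\sqrt t\,a_0+\xi$, where $a_0\in\mathcal N$ and*
$$
\mathcal E(a_0)\le E+\varepsilon+C_Mt,\qquad \|\xi\|\le C_M\,t\sqrt{\varepsilon+t}.
$$

Throughout, $t_0$ and the constants $C$ depend only on $D,\mu,V$. The constants $C_M$ may also depend on $M$.

This statement differs from the one in [FL] in three small ways.

* The bound on $\xi$ stated there is $\|\xi\|\le C_Mt$. The bound above implies it.
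* The infimum in (i) is written there as a minimum, its attainment being quoted from [HHSS]. We do not need attainment.
* In the arXiv version of [FL], the display inside the theorem has the prefactor $T_c^{-1}$ in the quartic term, a misprint for $T_c^{-3}$. Our $b_{T_c}$ agrees with their proof and with their formula for the coefficients $c_{ijkm}$.

### Previous proofs

Gor'kov [G] obtained GL theory formally from BCS theory. The first rigorous derivation is due to Frank, Hainzl, Seiringer and Solovej [FHSS]; see also the review [HS]. It allows weak external fields and assumes $\dim\mathcal N=1$. Deuchert, Hainzl and Maier [DHM] treated more general fields. Frank, Hainzl and Ou Yang [FHO] recently treated critical points, again for $\dim\mathcal N=1$.

For arbitrary $\dim\mathcal N$ with error $O(t^3)$, the only proof I know is that of [FL]. It adapts the method of [FHSS], and uses:

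1. auxiliary Gibbs states $\Gamma_\Delta$, and an identity expressing $\Phi_T$ through the relative entropy with respect to them;
2. an expansion of the associated trace with a sixth-order remainder in $\sqrt t$, and a separate $H^1$ expansion of the pair function of $\Gamma_\Delta$;
3. the relative entropy inequality of [HLS], as improved in [FHSS], which rests on Klein's inequality and gives
$$
\Phi_T(\Gamma)\ge\langle\alpha,(K_T+V)\alpha\rangle+\tfrac{4T}{5}\int|\hat\alpha|^4\,dp; \tag{3}
$$
4. a priori bounds, derived from (3) with a momentum cutoff;
5. a second relative entropy argument, around a state $\Gamma_\Delta$ adapted to $\Gamma$, which recovers the correct quartic coefficient.

### What is new

We prove the sharp form of (3): for every $T>0$ and every state,
$$
\boxed{\ \Phi_T(\Gamma)\ge\langle\alpha,(K_T+V)\alpha\rangle+\int b_T|\hat\alpha|^4\,dp.\ } \tag{4}
$$
There is no error term and no smallness assumption. The same scalar computation gives an explicit $\gamma$ for which (4) is almost an equality when $\alpha$ is small.

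Since (4) already contains the GL coefficient, items 1, 2 and 5 are not needed. Item 3 is replaced by the Cauchy–Schwarz inequality in $\mathbb R^2$, and the cutoff argument in item 4 by one use of Hölder's inequality. We use no lemma from the BCS literature.

Some ideas are borrowed. Splitting $\alpha=P\alpha+\xi$ and using the gap (2) comes from [FHSS, FL]. Optimizing over $\gamma$ at fixed $\alpha$ appears in [HHSS] at $T=0$. Lemm and Roos [LR] use it, with a Legendre representation, to prove a first-order transition in a spin-imbalanced model. To my knowledge, (4) and the resulting proof are new.

The argument uses translation invariance, and I make no claim about external fields. The examples in Parts II and III of [FL] are separate results and are not treated here.

## 2. The scalar inequality

In this section $T>0$ and $e\in\mathbb R$ are fixed, and $K=K_T$, $b=b_T$ are numbers. The integrand $e\gamma+T\operatorname{Tr}\Gamma\log\Gamma$ depends only on $\gamma$ and $y=|\hat\alpha|^2$. Let $f(\gamma,y)$ be this integrand minus its value at $(\gamma_0,0)$.

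**Lemma 1.**

*(a) $4T/3\le b\le K$.*

*(b) If $0\le y\le\gamma(1-\gamma)$, then $f(\gamma,y)\ge Ky+by^2$.*

*(c) If $0\le by\le T/6$ and*
$$
\gamma=\tfrac12-\big(\tfrac12-\gamma_0\big)\sqrt{1-4by/K},
$$
*then $y\le\gamma(1-\gamma)$, $\ |\gamma-\gamma_0|\le2y$, and*
$$
f(\gamma,y)\le Ky+by^2\,(1+9by/T).
$$

Part (c) shows that the coefficient $b$ in (b) is optimal for every $e$ and $T$.

*Proof.* Put
$$
u=1-2\gamma,\qquad s=u^2+4y,\qquad u_0=1-2\gamma_0=\tanh(e/2T)=e/K,\qquad s_0=u_0^2 .
$$
The constraint $y\le\gamma(1-\gamma)$ says that $s\le1$. The eigenvalues of $\Gamma$ are $(1\pm\sqrt s)/2$, so
$$
\operatorname{Tr}\Gamma\log\Gamma=\phi(s)-\log2,\qquad \phi(s)=\sum_{k\ge1}\frac{s^k}{2k(2k-1)} .
$$
We have
$$
\phi'(s)=\frac{\operatorname{artanh}\sqrt s}{2\sqrt s},\qquad
\phi''(s)=\sum_{j\ge0}\frac{j+1}{4j+6}\,s^j. \tag{5}
$$
The coefficients of the last series lie in $[\frac16,\frac14]$. Thus $\phi''$ is positive and increasing, and the number $c=8T\phi''(s_0)$ satisfies
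$$
\frac{1-s_0}{2T}\le\frac1c\le\frac{3(1-s_0)}{4T}. \tag{6}
$$

The first formula in (5) gives $K=4T\phi'(s_0)$. Differentiating this in $e$, with $s_0=e^2/K^2$, gives
$$
\partial_eK=c\,\Big(\frac{e}{K^2}-\frac{s_0}{K}\,\partial_eK\Big).
$$
Since $b=K^2\partial_eK/e$, this says (by continuity also at $e=0$) that
$$
\frac1b=\frac1c+\frac{s_0}{K}. \tag{7}
$$
Part (a) follows from (6), (7) and $K\ge2T$.

Next set
$$
X=\frac{s-s_0}{4},\qquad Y=\gamma-\gamma_0=\frac{u_0-u}{2},\qquad
\rho=T\big[\phi(s)-\phi(s_0)-\phi'(s_0)(s-s_0)\big].
$$
Substituting $u=u_0-2Y$ into $s=u^2+4y$ gives the first identity below. The second follows from it, because $f=eY+T(\phi(s)-\phi(s_0))=K(u_0Y+X)+\rho$:
$$
y=X+u_0Y-Y^2,\qquad f(\gamma,y)=Ky+KY^2+\rho. \tag{8}
$$

*Proof of (b).* Let $X_+=\max(X,0)$. Then $\rho\ge cX_+^2$. For $s\le s_0$ this is convexity of $\phi$. For $s>s_0$ it is Taylor's formula, since $\phi''$ is increasing. Also $0\le y\le X_++u_0Y$ by (8). The Cauchy–Schwarz inequality, (7) and (8) now give
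$$
y^2\le\Big(\frac1c+\frac{u_0^2}{K}\Big)\big(cX_+^2+KY^2\big)\le\frac{f(\gamma,y)-Ky}{b}.
$$

*Proof of (c).* Put $\eta=by/T\le\frac16$ and $\theta=4by/K\le2\eta$. The choice of $\gamma$ means $u=u_0\sqrt{1-\theta}$. Using (7), we get
$$
X=y-\frac{\theta s_0}{4}=\frac{by}{c},\qquad Y=\frac{u_0\theta}{2(1+\sqrt{1-\theta})}.
$$
Therefore $|Y|\le\theta/2\le2y$, and
$$
KY^2\le\frac{Ks_0\theta^2}{16(1-\theta)}\le(1+3\eta)\,\frac{s_0}{K}\,b^2y^2 .
$$
By (6), $0\le s-s_0\le3\eta(1-s_0)$. Hence $1-s\ge(1-s_0)/2>0$, so the constraint holds. The bounds on the coefficients in (5) give
$$
\phi''(s)-\phi''(s_0)\le\frac{s-s_0}{4(1-s)(1-s_0)}\le\frac{3\eta}{2(1-s_0)}\le9\eta\,\phi''(s_0).
$$
By Taylor's formula, $\rho\le(1+9\eta)cX^2=(1+9\eta)\,b^2y^2/c$. Adding the two bounds and using (7), we obtain $KY^2+\rho\le(1+9\eta)by^2$. By (8), this proves (c). ∎

For any state,
$$
\Phi_T(\Gamma)=\int f(\gamma,|\hat\alpha|^2)\,dp+\int V|\alpha|^2\,dx.
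$$
The first integral is finite, since $0\le f\le e(\gamma-\gamma_0)-T\operatorname{Tr}\Gamma_0\log\Gamma_0$. Integrating Lemma 1(b) proves (4).

## 3. Two routine facts

From now on $K,b,d$ denote the functions (1) at $T=T_c$.

### Dependence on the temperature

For $0<t\le\frac12$ we have, uniformly in $p$,
$$
0\le d\le C,\qquad |K_T-K+td|\le Ct^2,\qquad |b_T-b|\le Ct\,b. \tag{9}
$$
To see this, put $z=e/2T$ and $\kappa(z)=z\coth z$. Both $K_T$ and $b_T$ have the form $2T\psi(z)$, with $\psi=\kappa$ and $\psi=\kappa^2\kappa'/z$ respectively. In both cases $\psi$ is smooth and even, and $\psi(z)-z$ decays exponentially, together with its derivatives, as $z\to+\infty$. Hence
$$
\partial_T\big(2T\psi(z)\big)=2(\psi-z\psi'),\qquad \partial_T^2\big(2T\psi(z)\big)=2z^2\psi''/T
$$
are bounded uniformly in $e\in\mathbb R$ and $T\in[T_c/2,T_c]$. Now (9) follows from Taylor's formula, $d_T=T\partial_TK_T$, and $b\ge4T_c/3$.

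### A pointwise bound on the zero modes

**Lemma 2.** *For all $a\in\mathcal N$, we have $b|\hat a|^2\le C\|a\|^2$ almost everywhere.*

*Proof.* We have $b|\hat a|^2\le K|\hat a|^2\le|K\hat a|^2/(2T_c)$, and $\mathcal N$ is finite-dimensional. So it suffices to show that $K\hat a$ is bounded for each $a\in\mathcal N$. Since $K\hat a=-\widehat{Va}$, it is enough that $Va$ be a finite measure.

For the delta potential this follows from the trace theorem. For $V\in L^q$ it follows from Hölder's inequality once we know that $a\in L^{q'}$, where $1/q+1/q'=1$. If $q\le2$, this is Sobolev's embedding $H^1\subset L^{q'}$.

There remains the case $D=2$, $q>2$. The smooth function $1/K$ and its derivatives of order at most two are $O(|p|^{-2})$, so $1/K\in H^2(\mathbb R^2)$. Thus $K^{-1}$ is convolution with a function $G$ satisfying $(1+x^2)G\in L^2$, and in particular $G\in L^1$. Since $a=-G*(Va)$, the inequalities of Hölder and Young show that
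$$
a\in L^{1/\sigma}\ \text{ and }\ \sigma\le1/q'\quad\Longrightarrow\quad a\in L^{1/(\sigma+1/q)} .
$$
Starting from $\sigma=\frac12<1/q'$, we reach some $\sigma\in(1/q',1]$ in finitely many steps. Interpolation with $L^2$ gives $a\in L^{q'}$. ∎

## 4. Proof of the theorem

Write
$$
N(\alpha)=\Big(\int b|\hat\alpha|^4\,dp\Big)^{1/4},\qquad Q(\alpha)=\int d\,|\hat\alpha|^2\,dp,
$$
so that $\mathcal E=N^4-Q$. By Lemma 2, $N$ is finite on $\mathcal N$. It is therefore a norm on this finite-dimensional space, equivalent to $\|\cdot\|$. So $\mathcal E$ is continuous and tends to $+\infty$ at infinity. Its minimum $E$ exists, and $E\le\mathcal E(0)=0$.

### Upper bound

Let $a\in\mathcal N$ minimize $\mathcal E$, and take $\alpha=\sqrt t\,a$. By Lemma 2 and (9), $b_T|\hat\alpha|^2\le Ct$, which is at most $T/6$ for small $t$.

Define $\gamma(p)$ by Lemma 1(c), at temperature $T$ and with $y=|\hat\alpha(p)|^2$. This $\gamma$ is even and satisfies the constraint. It lies in $L^1((1+p^2)dp)$ because $|\gamma-\gamma_0|\le2|\hat\alpha|^2$. So we have defined a state $\Gamma$. By Lemma 1(c), (9) and $(K+V)a=0$,
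$$
\Phi_T(\Gamma)\le t\,\langle a,(K_T+V)a\rangle+(1+Ct)\,t^2N(a)^4\le t^2E+Ct^3. \tag{10}
$$

### Lower bound

Let $\Gamma$ be any state, and put $a=P\alpha$ and $\xi=\alpha-a$. Note that $N(\alpha)<\infty$, since $|\hat\alpha|\le\frac12$, $b\le K$ and $\alpha\in H^1$. By (4), (9) and (2),
$$
\Phi_T(\Gamma)\ge\nu\|\xi\|^2+(1-Ct)N(\alpha)^4-tQ(\alpha)-Ct^2\|\alpha\|^2. \tag{11}
$$

It remains to replace $\alpha$ by $a$ in (11). By Lemma 2, $\|b|\hat a|^3\|\le C\|a\|^3\le CN(a)^3$. Hölder's inequality therefore gives
$$
N(a)^4\le\int b|\hat a|^3\big(|\hat\alpha|+|\hat\xi|\big)\,dp\le N(a)^3\big(N(\alpha)+C\|\xi\|\big),
$$
that is,
$$
N(a)\le N(\alpha)+C\|\xi\|. \tag{12}
$$

In particular, $\|\alpha\|\le\|a\|+\|\xi\|\le C(N(\alpha)+\|\xi\|)$. Insert this into (11), using $Q(\alpha)\le C\|\alpha\|^2$. If $t\le t_0$ with $t_0$ small enough, then
$$
\Phi_T(\Gamma)\ge\tfrac\nu2\|\xi\|^2+\tfrac12N(\alpha)^4-CtN(\alpha)^2\ge\tfrac\nu2\|\xi\|^2+\tfrac14N(\alpha)^4-Ct^2 .
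$$

Suppose now that $\Phi_T(\Gamma)\le Mt^2$. The last inequality gives $\|\xi\|\le C_Mt$ and $N(\alpha)\le C_M\sqrt t$. Hence $N(a)$, $\|a\|$ and $\|\alpha\|$ are also at most $C_M\sqrt t$. By convexity of $x\mapsto x^4$ and (12),
$$
N(\alpha)^4\ge N(a)^4-4N(a)^3\big(N(a)-N(\alpha)\big)\ge N(a)^4-C_Mt^{3/2}\|\xi\| .
$$
Since $d$ is bounded,
$$
tQ(\alpha)\le tQ(a)+Ct\big(\|\alpha\|+\|a\|\big)\|\xi\|\le tQ(a)+C_Mt^{3/2}\|\xi\| .
$$
Put $a_0=a/\sqrt t$, so that $N(a)^4-tQ(a)=t^2\mathcal E(a_0)$. Then (11) gives
$$
\begin{aligned}
\Phi_T(\Gamma)&\ge t^2\mathcal E(a_0)+\nu\|\xi\|^2-C_Mt^{3/2}\|\xi\|-C_Mt^3\\
&\ge t^2\mathcal E(a_0)+\tfrac\nu2\|\xi\|^2-C_Mt^3 .
\end{aligned} \tag{13}
$$

### Conclusion

Since $\Phi_T(\Gamma_0)=0$, the infimum in (i) may be restricted to states with $\Phi_T\le0$. For these, (13) with $M=1$ gives $\Phi_T\ge t^2E-Ct^3$. Together with (10), this proves (i).

A state as in (ii) satisfies $\Phi_T(\Gamma)\le Mt^2$, because $E\le0$. So (13) applies and gives
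$$
\big(\mathcal E(a_0)-E\big)+\frac{\nu}{2t^2}\|\xi\|^2\le\varepsilon+C_Mt .
$$
Both terms on the left are nonnegative, and $\alpha=\sqrt t\,a_0+\xi$. This proves (ii). ∎
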